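\documentclass[reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-1}
\usepackage{enumitem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{No Room for a Domestic Axion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the $\eta'$ meson, or a GeV-scale state, can be the only axion when the
light-quark masses are generated by a sector with an exact Peccei-Quinn symmetry. The Domestic
Axion, in which this sector is a neutrino condensate, and the recent GeV-scale axion are
proposals of this kind. We derive two inequalities that treat the new sector exactly, whether it
is elementary or composite, and the pions at leading chiral order. The first involves the mass
and residue of the neutral pion. If only the up quark is charged, it requires a decay constant
above $200$~MeV, which excludes the Domestic Axion. For all charges outside a window around the
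pion-phobic ratio $n_u/n_d\simeq2$, it requires a new pseudoscalar below $155$~MeV. The second
involves the $\pi^+\pi^+$ scattering length and covers the window: for any number of scalars
with perturbative renormalizable couplings, there is a new pseudoscalar below $210$~MeV. For a
strongly coupled sector with an isolated pseudo-Goldstone boson, a dispersion relation gives
$420$~MeV, independently of all couplings.
\end{abstract}

\maketitle

\section{Introduction}

The strong $CP$ problem disappears in any theory with a Peccei-Quinn (PQ) symmetry, that is, a
$U(1)_{\rm PQ}$ broken only by the QCD anomaly \cite{PQ}. The usual price is a new light
particle, the axion \cite{WW}. A massless up quark would avoid this price, since the $\eta'$
meson would then act as the axion \cite{Dvali2005}. Lattice QCD, however, gives
$m_u/m_d\simeq0.47$ \cite{FLAG} and rules this option out \cite{Alexandrou}.

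Dvali and Funcke \cite{DF} proposed to have both the symmetry and the mass. The mass term is
replaced by a coupling to a PQ-charged operator,
\begin{equation}
\mathcal L\supset-\Phi_u\,\bar u_Ru_L+{\rm h.c.},\qquad \langle\Phi_u\rangle=m_u .
\label{idea}
\end{equation}
In their Domestic Axion, $\Phi_u$ is built from neutrinos, which condense at a scale
$v\sim0.1$~eV because of the gravitational anomaly. The axion is then almost purely the
$\eta'$. Murayama \cite{Murayama} recently realized (\ref{idea}) with an elementary scalar and
obtained an axion of GeV mass.

The most complete test of this idea so far is due to Di~Luzio, Redi, Strumia, Tesi and Titov
\cite{TooVisible}. They studied one elementary scalar with general quark charges $n_q$, and the
effective theory of heavy scalars for $n_q\le1$. They found unacceptable changes in the pion
masses and in pion scattering. They also noted that the mass shift cancels for $n_u/n_d=2$. This
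choice needs additional scalars, and their scans of such models found no allowed solution. No
general statement is known for several scalars, or for a composite or soft sector such as the
neutrino condensate.

Here we leave the sector that generates the masses, called $X$ below, unspecified. We describe
it by its exact correlators and use only the PQ Ward identities and positivity. With the pion
data of Sec.~\ref{sec:data}, we obtain the following results.

\begin{enumerate}[label={(\arabic*)}]
\item If only the up-quark mass comes from $X$, the PQ decay constant obeys $f\ge200$~MeV for
any dynamics of $X$. The Domestic Axion misses this bound by at least eight orders of magnitude.
\item For any charges outside the window $1.14<n_u/n_d<4.8$, and again for any dynamics, there
is a new neutral pseudoscalar below $155$~MeV.
\item Inside the window, the bound is $210$~MeV for any number of perturbative scalars. It is
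$420$~MeV for a strongly coupled sector with an isolated pseudo-Goldstone boson.
\item If the strange quark is also charged, a perturbative sector still gives a new state below
$380$~MeV.
\end{enumerate}

Thus, the question raised in \cite{DF} has a negative answer, and the reason does not depend on
the unknown gravitational dynamics. The assumptions are stated in Sec.~\ref{sec:sector} and
their limits are discussed in Sec.~\ref{sec:limits}.

\section{The pion obstruction and its loopholes}
\label{sec:review}

Let us first review the known obstruction. We promote both light masses to neutral operators
$\Phi_u$ and $\Phi_d$ with PQ charges $n_u$ and $n_d$. An ordinary mass is the special case of a
constant $\Phi_q$ with $n_q=0$. With $U=U_0+i\vec\tau\cdot\vec U\in SU(2)$ and
$\vec U=\vec\pi/F$, the leading-order chiral Lagrangian is
\begin{equation}
\mathcal L=\frac{F^2}{4}\Tr\partial_\mu U\partial^\mu U^\dagger+\mathcal L_X
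+h\,(S\,U_0+P\,U_3),
\label{L}
\end{equation}
where $h=|\langle\bar uu\rangle|\equiv BF^2$ and
\begin{equation}
S=\re(\Phi_u+\Phi_d),\qquad P=\im(\Phi_u-\Phi_d).
\end{equation}
The quark masses are $m_q=\langle\Phi_q\rangle>0$. Without electromagnetism, the charged pion
has the mass $M^2=B(m_u+m_d)$. We define
\begin{align}
E_k&=h\,(m_un_u^k+m_dn_d^k), & E_-&=h\,(m_un_u-m_dn_d),\nonumber\\
x&=\frac{m_u}{m_u+m_d}, & \chi&=x(1-x)E_0 .
\end{align}
Here $E_0=M^2F^2$, and $\chi$ is the topological susceptibility of ordinary QCD. With the
anomaly coefficient $N=n_u+n_d$, these quantities satisfy
\begin{equation}
E_0E_2-E_-^2=E_0\,\chi N^2 .
\label{det}
\end{equation}

If $X$ is a single heavy scalar, its phase mixes with the $\pi^0$ and lowers the squared mass by
$c^2M^2$ \cite{Murayama,TooVisible}, where
\begin{equation}
c^2=\frac{E_-^2}{E_0E_2}=\frac{[x\,n_u-(1-x)n_d]^2}{x\,n_u^2+(1-x)n_d^2}.
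\label{c}
\end{equation}
For $n_d=0$ this is a $32\%$ effect.

The argument has two loopholes. First, states of $X$ that are lighter than the pion push its mass
up, so the shift can cancel. The neutrino condensate has such states.

Second, $c$ vanishes for the pion-phobic charges $m_un_u=m_dn_d$, familiar from MeV-scale axions
\cite{Phobic,Liu}. This loophole goes beyond the masses. Suppose that the moduli are frozen, so
that $\Phi_q=m_qe^{in_q\alpha}$. Then $S=m_u+m_d+O(\alpha^2)$ and $P=O(\alpha^3)$, and
$\alpha=0$ solves the equation of motion in every pion background. All tree-level pion
amplitudes are therefore those of QCD, however heavy the axion is. Isospin violation alone cannot
exclude this case. One must also show that the moduli cannot be frozen.

\section{The Model}

\subsection{The sector $X$ and its Ward identities}
\label{sec:sector}

We make three assumptions.

\begin{enumerate}[label={(\alph*)}]
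\item $X$ is a unitary, Lorentz-invariant and $CP$-conserving field theory. It is electrically
neutral and couples to the quarks only through the $\Phi_q$. The two-point functions of the
$\Phi_q$ have unsubtracted spectral representations.
\item $X$ has an exact symmetry $\Phi_q\to e^{in_q\alpha}\Phi_q$ with $N\neq0$.
\item The pions are described by (\ref{L}) at tree level.
\end{enumerate}

No approximation is made in $X$. Its symmetry may break spontaneously or only in response to the
quark condensate. All its correlators are evaluated at $U=1$, that is, in the presence of the
source $hS$. We write the connected Euclidean correlators as
\begin{equation}
G_{AB}(Q^2)=\int\frac{d\rho_{AB}(s)}{s+Q^2},
\end{equation}
where $d\rho_{AB}$ is a positive semidefinite matrix of measures.

Two pseudoscalar operators will matter,
\begin{equation}
J=\frac hF\,P,\qquad D=h\,(n_u\im\Phi_u+n_d\im\Phi_d).
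\end{equation}
The first is the source of the $\pi^0$. The second is, up to a sign, the divergence of the PQ
current of $X$.

An infinitesimal PQ rotation changes the source term by $\alpha D$ and changes
$\langle\im\Phi_q\rangle$ by $\alpha n_qm_q$. The static response of $\im\Phi_q$ to $D$ is
therefore exactly $n_qm_q$. Taking linear combinations, we obtain the Ward identities
\begin{equation}
\int\frac{d\rho_{DD}}{s}=E_2,\qquad \int\frac{d\rho_{JD}}{s}=\frac{E_-}{F}.
\label{ward}
\end{equation}
A rotation with momentum $Q$ costs the action
$\frac12[E_2-G_{DD}(Q^2)]\alpha^2\simeq\frac12f^2Q^2\alpha^2$. This defines the decay constant
for any $X$:
\begin{equation}
f^2=\int\frac{d\rho_{DD}}{s^2},\qquad f_a=\frac f{|N|},\qquad m_*^2=\frac{E_2}{f^2}.
\label{f}
\end{equation}
If $X$ has a single pseudoscalar, $f$ is its usual decay constant and $m_*$ is its mass before
mixing with the pion. In general, $m_*^2$ is a harmonic mean over the spectrum of $D$.

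\subsection{Bound from the neutral pion}

The inverse propagator of the field $\pi^0$ is $Q^2+M^2-G_{JJ}(Q^2)$. Let the observed pion be a
pole at $Q^2=-M_0^2$ with residue $Z$, and let us neglect its width. Then
\begin{align}
\Delta&\equiv M^2-M_0^2=\int\frac{d\rho_{JJ}}{s-M_0^2},\label{Delta}\\
r&\equiv\frac1Z-1=\int\frac{d\rho_{JJ}}{(s-M_0^2)^2}.\label{r}
\end{align}
Light and heavy states can cancel in $\Delta$, but not in $r$. This is what closes the first
loophole.

We split the second Ward identity in (\ref{ward}) as
\begin{equation}
\frac{E_-}{F}=\int\frac{d\rho_{JD}}{s-M_0^2}-M_0^2\int\frac{d\rho_{JD}}{s\,(s-M_0^2)} .
\label{split}
\end{equation}
The Cauchy-Schwarz inequality bounds the two integrals:
\begin{align}
\left|\int\frac{d\rho_{JD}}{s-M_0^2}\right|^2
&\le\int\frac{d\rho_{DD}}{s}\int\frac{s\,d\rho_{JJ}}{(s-M_0^2)^2}\nonumber\\
&=E_2\,(\Delta+rM_0^2),\\
\left|\int\frac{d\rho_{JD}}{s\,(s-M_0^2)}\right|^2&\le f^2\,r .
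\end{align}
Dividing (\ref{split}) by $M\sqrt{E_2}$, we arrive at our first inequality,
\begin{equation}
c\le\frac{\sqrt{\Delta+rM_0^2}}{M}+\sqrt r\,\frac{M_0^2}{M\,m_*},
\label{I}
\end{equation}
with $c\ge0$ given by (\ref{c}).

A stronger form holds when $m_d$ is an ordinary mass. Setting $n_u=1$, we have $D=FJ$, and the
first integral in (\ref{split}) equals $F\Delta$. Since $E_-/F=FBm_u$ and
$Bm_u-\Delta=M_0^2-Bm_d$, we find
\begin{equation}
f\ge\frac{F}{\sqrt r}\left|1-\frac{Bm_d}{M_0^2}\right| .
\label{Iu}
\end{equation}
This bound is optimal, because it is an equality when $d\rho_{JJ}$ is concentrated at one mass.
In App.~\ref{app:vertex} we show that it also holds for nonlinear and soft up-quark vertices,
which is the form needed for \cite{DF}.

\subsection{Bound from pion scattering}

Expanding $U_0=1-\vec\pi^2/2F^2+\dots$ in (\ref{L}), we see that a pair of pions couples to $S$.
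The exchange of $X$ adds one term to Weinberg's amplitude \cite{Weinberg},
\begin{equation}
A(s)=\frac{s-M^2}{F^2}+\frac{h^2}{F^4}\,G_{SS}(-s).
\end{equation}
The amplitude for $\pi^+\pi^+\to\pi^+\pi^+$ is $A(t)+A(u)$. The operator $P$ does not contribute
to it. At threshold $t=u=0$, so the scattering length is
\begin{equation}
a_0^2=-\frac{M^2}{16\pi F^2}\,(1-\epsilon),\qquad
\epsilon\equiv\frac{h^2G_{SS}(0)}{E_0}\ge0 .
\label{eps}
\end{equation}
The number $\epsilon$ measures how strongly the quark masses respond to a change of the
condensate. A related use of $\pi\pi$ scattering within QCD was proposed in \cite{Stern}. We now
bound $\epsilon$ from below.

Let $\varphi$ be a finite set of real fields of $X$, elementary or composite, on which the
symmetry acts linearly, $\delta\varphi=\alpha T\varphi$. We require that the non-constant parts
of the $\Phi_q$ be linear combinations of them. Let $\Gamma(\varphi)$ be their exact effective
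potential, without the source term. We denote its derivatives at the vacuum along directions
$y_i$ by $\Gamma^{(k)}[y_1,\dots,y_k]$, and the variation of $S$ along $y$ by $S[y]$. The vacuum
condition is $\Gamma^{(1)}[y]=hS[y]$. The Hessian $\Gamma^{(2)}$ is the inverse of the matrix of
static correlators. It is therefore positive, and for every $y$
\begin{equation}
S[y]^2\le G_{SS}(0)\;\Gamma^{(2)}[y,y].
\label{CS}
\end{equation}

Consider the tangent $\ell=T\varphi$ to the PQ orbit through the vacuum and the vector
$w=T^2\varphi$. Since $\Phi_q$ has charge $n_q$,
\begin{equation}
hS[w]=-E_2,\qquad \Gamma^{(1)}[T^2w]=E_4 .
\label{Sw}
\end{equation}
Invariance means that the derivative of $\Gamma$ along $T\varphi$ vanishes at every $\varphi$.
Differentiating this statement $k$ times gives
\begin{equation}
\Gamma^{(k+1)}[\ell,y_1,\dots,y_k]=-\sum_{j=1}^k\Gamma^{(k)}[y_1,\dots,Ty_j,\dots,y_k].
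\label{chain}
\end{equation}
We use it for $k=3,2,1$:
\begin{align}
\Gamma^{(4)}[\ell,\ell,\ell,\ell]&=-3\,\Gamma^{(3)}[\ell,\ell,w],\nonumber\\
\Gamma^{(3)}[\ell,\ell,w]&=-\Gamma^{(2)}[w,w]-\Gamma^{(2)}[\ell,Tw],\nonumber\\
\Gamma^{(2)}[\ell,Tw]&=-\Gamma^{(1)}[T^2w]=-E_4 .
\end{align}
Combining these relations, we get
\begin{equation}
\Gamma^{(2)}[w,w]=E_4+2\lambda f^4,\qquad
\lambda\equiv\frac{\Gamma^{(4)}[\ell,\ell,\ell,\ell]}{6f^4}.
\label{stiff}
\end{equation}
Thus $\lambda$ is the quartic coupling in the axion direction: along the line
$\varphi+a\ell/f$, the potential contains $\lambda a^4/4$.

Setting $y=w$ in (\ref{CS}) yields $E_2^2\le\epsilon E_0(E_4+2\lambda f^4)$. For
$\epsilon\kappa<1$ this is our second inequality,
\begin{equation}
m_*^4\le\frac{2\lambda\,E_0}{1/\epsilon-\kappa},\qquad \kappa\equiv\frac{E_0E_4}{E_2^2}.
\label{II}
\end{equation}
For all charges $\kappa\le1/x$. Indeed, since $x<1/2$,
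\begin{equation}
\frac{xE_4}{E_0}\le x^2n_u^4+(1-x)^2n_d^4\le\frac{E_2^2}{E_0^2}.
\end{equation}
The bound (\ref{II}) is also optimal. For one complex scalar with $(n_u,n_d)=(1,0)$ or $(1,1)$,
$w$ is the only $CP$-even direction and (\ref{CS}) is an equality.

Now suppose that $X$ has any number of canonically normalized scalars, with Yukawa couplings to
the quarks and an arbitrary renormalizable potential. At tree level, $\Gamma$ is this potential
and $\Gamma^{(2)}$ is the mass matrix. Equation (\ref{chain}) with $k=1$ reads
$\Gamma^{(2)}[\ell,y]=D[y]$, so (\ref{f}) gives $|\ell|=f$. Hence $a$ is canonically normalized,
and $\lambda$ is independent of all masses and cubic couplings. At high energy, the $s$-wave
amplitude for $aa\to aa$ is $-6\lambda/32\pi$. Tree-level unitarity limits its modulus to $1/2$,
so
\begin{equation}
\lambda\le\frac{8\pi}{3}.
\label{unit}
\end{equation}
This step parallels the classic bounds on Higgs masses \cite{LQT}. The frozen moduli of
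Sec.~\ref{sec:review} correspond to $\lambda=\infty$, so the second loophole is closed as well.

\subsection{Emergence of a light pseudoscalar}
\label{sec:ritz}

It remains to convert a bound on $m_*$ into a statement about the spectrum after mixing. As far
as two-point functions are concerned, the pseudoscalar states of $X$ that couple to the quarks
form a set of free fields with a squared-mass matrix $K$. The operators $J$ and $D$ are vectors
in this space, and $K^{-1}D/f$ is a unit vector.

We restrict the full mass matrix to the plane spanned by this vector and the $\pi^0$. By
(\ref{ward}) and (\ref{det}), the result is
\begin{equation}
\mathcal M^2=\begin{pmatrix}M^2&-\dfrac{E_-}{Ff}\\[8pt]-\dfrac{E_-}{Ff}&\dfrac{E_2}{f^2}\end{pmatrix},
\qquad \det\mathcal M^2=M^2\frac{\chi}{f_a^2}.
\label{matrix}
\end{equation}
By the min-max principle, the two lowest squared masses of the full theory lie below the
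respective eigenvalues of $\mathcal M^2$. Their product is therefore at most $M^2\chi/f_a^2$.

If the lowest state is not the observed pion, it is a new state. If it is the pion, the product
bounds the next state. In either case there is a neutral pseudoscalar, other than the pion, with
\begin{equation}
m_{\rm new}^2\le\max\left\{M_0^2,\ \frac{M^2}{M_0^2}\frac{\chi}{f_a^2}\right\},\qquad
\frac{\chi}{f_a^2}\le m_*^2 .
\label{new}
\end{equation}
The last inequality follows from (\ref{det}). A sum rule for several axions at large, given
$f_a$ is known \cite{SumRule}. The additional information here is that (\ref{I}) and (\ref{II})
prevent $f_a$ from being small.

\section{Phenomenology}

\subsection{Pion data}
\label{sec:data}

We use $F=92$~MeV and $M=135$~MeV, so that $E_0^{1/4}=111.4$~MeV. At the order considered, $X$
does not mix with the charged pions or the kaons. Their masses are those of QCD with
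$m_q=\langle\Phi_q\rangle$, and the lattice value $x\simeq0.32$ \cite{FLAG} applies. The
Kaplan-Manohar term \cite{KM} only renormalizes $h$ in the two-flavor theory.

Three further inputs are needed.

\emph{Mass splitting.} The electromagnetic splitting is computed to be $4.534(42)(43)$~MeV
\cite{Feng}, and the measured splitting is $4.594$~MeV. We allow $|\Delta|\le0.01M^2$, which
corresponds to $0.7$~MeV.

\emph{Residue.} The charged weak current acts on the field $\pi^0$ and not on $X$. The rate of
$\pi^+\to\pi^0e^+\nu$ is therefore multiplied by $Z$. It agrees with the Standard Model within
the experimental error of $0.6\%$ \cite{PIBETA}. We allow $r\le0.02$.

\emph{Scattering length.} The measured value is $a_0^2=-0.0429(44)(28)$ \cite{NA48}, and the QCD
prediction is $-0.0444(10)$ \cite{CGL}. Their ratio gives $\epsilon=0.03\pm0.12$. We use
$\epsilon\le1/4$, slightly above the one-sided $95\%$ limit.

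The last two inputs presuppose that $X$ does not upset the measurements themselves. This could
happen if it had a pseudoscalar nearly degenerate with the $\pi^0$ (see \cite{Chimney}), or a
scalar within or below the range probed in kaon decays, which ends near $400$~MeV. In these
cases $X$ already contains a light spin-zero particle.

\subsection{Axion is not $\eta'$}

For an ordinary down-quark mass, the data give $1-Bm_d/M_0^2\ge0.31$. Equation (\ref{Iu}) then
requires
\begin{equation}
f\ge200~{\rm MeV},\qquad m_*\le35~{\rm MeV}.
\end{equation}

In the Domestic Axion, a PQ rotation shifts the phase of the neutrino condensate, whose decay
constant is $v$ \cite{DF}. Hence $f\sim v\lesssim1$~eV. Even if we only use $r\lesssim1$, the
bound (\ref{Iu}), as extended in App.~\ref{app:vertex}, implies
\begin{equation}
M_0^2=Bm_d\left[1+O(10^{-8})\right].
\end{equation}
The neutral pion is thus that of a theory with a massless up quark. This is the outcome that the
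condensate was introduced to avoid. The conclusion does not depend on the unknown function in
the gravitational vertex of \cite{DF}, or on the factor $\xi\sim10^7$ that enhances its
derivative.

The physical reason is simple. An up-quark mass that is visible in the pions lowers the vacuum
energy density by $hm_u\simeq5\times10^{31}$~eV$^4$. The neutrino vertex supplies at most
$\xi v^4\sim10^3$~eV$^4$.

Charging the down quark as well does not help a soft sector. Within (\ref{L}), if $d\rho_{DD}$
vanishes above $s=\Lambda^2$, then (\ref{ward}) and (\ref{f}) give $E_2\le\Lambda^2f^2$. For
$\Lambda\sim f/|n_u|\sim0.1$~eV, this means $m_u\lesssim10^{-29}$~eV.

\subsection{No GeV-scale axion}

For general charges, inserting the data into (\ref{I}) gives
\begin{equation}
c\le0.173+0.143\,\frac{M}{m_*}.
\end{equation}
If $c\ge0.3$, then $m_*\le152$~MeV. By (\ref{new}), $m_{\rm new}\le155$~MeV for any dynamics of
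$X$.

The remaining case $c<0.3$ is, by (\ref{c}), contained in the window
\begin{equation}
1.14<n_u/n_d<4.8 .
\label{window}
\end{equation}
With $R=n_u/n_d$, we have
\begin{equation}
\kappa=1+\frac{x(1-x)(R^2-1)^2}{(xR^2+1-x)^2}.
\end{equation}
This increases for $R>1$, so $\kappa\le2.63$ throughout the window. Equation (\ref{II}) now gives
\begin{equation}
m_*\le209~{\rm MeV}\left(\frac{3\lambda}{8\pi}\right)^{1/4}.
\label{num}
\end{equation}
For $R=2$, where $\kappa=1.51$, the prefactor is $180$~MeV.

Combining the two cases with (\ref{unit}) and (\ref{new}), we find for all charges and any number
of perturbative scalars
\begin{equation}
m_{\rm new}\le210~{\rm MeV},\qquad f_a\ge27~{\rm MeV}.
\label{main}
\end{equation}
Consequently, no enlargement of the multi-scalar scans of \cite{TooVisible}, within assumptions
(a)--(c), can produce a model whose new states are all at the GeV scale. If the strange quark
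is charged too, the bound becomes $380$~MeV (App.~\ref{app:strange}). This is still well below
the $\eta$ mass.

\subsection{Strongly coupled sectors}

Outside the window (\ref{window}), strong coupling changes nothing. Inside it, (\ref{num})
remains valid but (\ref{unit}) does not apply. The dependence on $\lambda$ is weak: even
$\lambda=16\pi^2$ gives $440$~MeV.

One can eliminate $\lambda$ if $X$ has an isolated pseudo-Goldstone boson of mass $m_a$, in the
sense made precise in App.~\ref{app:disp}. There we derive
\begin{equation}
m_a^4\le\frac{64\pi\,\epsilon E_0}{\gamma^2},\qquad
\gamma=\frac{\partial\ln m_a^2}{\partial\ln h}.
\label{III}
\end{equation}
For the Gell-Mann--Oakes--Renner scaling $\gamma=1$, this gives $m_a\le300$~MeV. If $X$ breaks
its symmetry spontaneously and the boson remains isolated as $h\to0$, we also obtain
\begin{equation}
m_a\le(64\pi E_0)^{1/4}=420~{\rm MeV}.
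\label{IIIb}
\end{equation}
This involves neither $\lambda$, nor $\gamma$, nor scattering data. The argument of
Sec.~\ref{sec:ritz}, applied to the plane spanned by this boson and the $\pi^0$, turns both
bounds into bounds on $m_{\rm new}$.

\subsection{Range of validity}
\label{sec:limits}

Our inequalities are exact in $X$, but not in QCD. We have dropped pion loops and higher chiral
orders. If $X$ has GeV-scale states, these include nonfactorizable corrections of relative order
$1/N_c$, which can be sizable \cite{TooVisible}. We have not computed them. The numerical bounds
should be read as leading-order values, although (\ref{II}) depends on $\epsilon$ and $\lambda$
only through a fourth root.

A strongly coupled sector that lies in the window (\ref{window}) and has no isolated
pseudo-Goldstone boson is constrained by (\ref{num}), but we have no proof of an absolute bound
on its $\lambda$. Couplings of $X$ to gluons or to quark currents, and light charged states, are
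outside assumption (a). Heavy axions with a second source of PQ breaking are outside assumption
(b).

Finally, we show that a light state exists, not that it is excluded. The invisible axion obeys
all our bounds. Visible realizations face separate constraints from rare meson decays
\cite{Liu,KTeV}.

\section{Conclusions}

A PQ sector that generates the light-quark masses has to hold them fixed while the quark
condensate fluctuates inside a pion. The Ward identities tie this rigidity to the decay
constant, and the pion data then bound the decay constant from below. A large enough decay
constant in turn implies a light pseudoscalar.

We have expressed this in the inequalities (\ref{I}), (\ref{Iu}) and (\ref{II}). They extend the
obstruction of \cite{TooVisible} to any number of fields, to all charges, and to composite
sectors. They exclude the Domestic Axion whatever the strength of its gravitational vertex, and
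they close the pion-phobic route to a GeV-scale axion in perturbative theories.

Nothing in our argument affects the proposal that neutrinos protect a conventional axion from
the gravitational anomaly \cite{Dvali2005,DFF}. What fails is the further step of letting the
same condensate supply the mass of the up quark.

\appendix

\section{Mass matrix with a charged strange quark}
\label{app:strange}

Let $m_s=\langle\Phi_s\rangle$ also come from $X$, with charge $n_s$. We use the three-flavor
version of (\ref{L}), with $N=n_u+n_d+n_s$ and with $\Phi_s$ included in $D$ and $f$. The
symbols $E_k$, $\chi$ and $S$ keep their two-flavor meaning.

Write the neutral mesons as $U={\rm diag}(e^{i\theta_q})$ with $\sum_q\theta_q=0$, and displace
$X$ by $\alpha K^{-1}D$. By the Ward identities, the kinetic norm and the quadratic form of the
mass matrix are
\begin{equation}
f^2\alpha^2+\frac{F^2}{2}\sum_q\theta_q^2,\qquad h\sum_qm_q(\theta_q-\alpha n_q)^2 .
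\end{equation}
As trial directions we take the $\pi^0$ and the configuration $\alpha=1$,
$\theta=(-n_s/2,-n_s/2,n_s)$. They are orthogonal, and the second has the squared norm
\begin{equation}
\bar f^{\,2}=f^2+\tfrac34F^2n_s^2 .
\end{equation}
The restricted mass matrix is (\ref{matrix}) with $f\to\bar f$ and $n_{u,d}\to n_{u,d}+n_s/2$.
Hence the first bound in (\ref{new}) holds with $f_a=\bar f/|N|$.

The $\pi^+\pi^+$ amplitude is unchanged at this order. In (\ref{Sw}), the first relation is
unchanged and the second gains the term $hm_sn_s^4$. Therefore
\begin{equation}
\frac{E_2^2}{\epsilon E_0}-E_4\le2\lambda f^4+hm_sn_s^4\le2\bar\lambda\bar f^{\,4},
\end{equation}
where $\bar\lambda=\max\{\lambda,\,8Bm_s/9F^2\}$. Using $E_4\le E_2^2/(xE_0)$ and
$E_2\ge\chi(n_u+n_d)^2$, we obtain for $\epsilon<x$
\begin{equation}
\left(\frac1\epsilon-\frac1x\right)\frac{\chi^2}{E_0}\,(n_u+n_d)^4\le2\bar\lambda\bar f^{\,4}.
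\end{equation}
We also have $|n_s|\le2\bar f/(\sqrt3F)$ and $|N|\le|n_u+n_d|+|n_s|$. It follows that
\begin{equation}
\frac{\sqrt\chi}{f_a}\le\left(\frac{2\bar\lambda E_0}{1/\epsilon-1/x}\right)^{1/4}
+\frac{2\sqrt\chi}{\sqrt3\,F}.
\end{equation}
With $Bm_s=M_K^2-M^2/2\simeq(486~{\rm MeV})^2$ and (\ref{unit}), we have $\bar\lambda\simeq25$.
The two terms are then $306$~MeV and $73$~MeV, so $m_{\rm new}\lesssim380$~MeV for all three
charges.

\section{General up-quark vertices}
\label{app:vertex}

The vertex of \cite{DF} is nonlinear in the quark bilinear and switches off at high momentum. To
cover it, we now let $X$ couple to the up quark in any PQ-invariant way, while the other quarks
have ordinary masses. Integrating out $X$ adds some functional of $U$ to the pion action.

For $m_d=0$, a PQ rotation combined with a rotation of $d_R$ is an anomaly-free symmetry, and it
shifts the $\pi^0$. The new functional must respect this shift. At leading order in $m_d$, the
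propagator therefore has the form
\begin{equation}
\frac{1}{Q^2+Bm_d+\Pi(Q^2)}=\int\frac{d\sigma(s)}{s+Q^2},
\label{prop}
\end{equation}
with $\Pi(0)=0$ and $d\sigma\ge0$. The slope $\Pi'(0)\equiv f^2/F^2$ is the action cost of a
slowly varying PQ rotation in $X$. For the coupling (\ref{idea}) we have $\Pi=Bm_u-G_{JJ}$, so
this definition agrees with (\ref{f}).

We assume only that $\Pi(Q^2)/Q^2$ tends to a nonnegative limit at large $Q^2$. The limit is zero
if $X$ decouples at short distances, as in \cite{DF}. The total weight of $d\sigma$ is then at
most one. We place any missing weight at $s=\infty$, so that $d\sigma$ is a probability measure.

Expanding (\ref{prop}) at $Q^2=0$ gives
\begin{equation}
\int\frac{d\sigma}{s}=\frac1{Bm_d},\qquad \int\frac{d\sigma}{s^2}=\frac{1+f^2/F^2}{(Bm_d)^2}.
\end{equation}
The variable $Y=1-Bm_d/s$ thus has mean zero and variance $f^2/F^2$. The pion peak carries the
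weight $Z$ at $Y_0=1-Bm_d/M_0^2$. Denoting the rest of the spectrum by a prime, we have
\begin{equation}
Z^2Y_0^2=\left(\int'Y\,d\sigma\right)^2\le(1-Z)\int'Y^2d\sigma .
\end{equation}
Consequently,
\begin{equation}
\frac{f^2}{F^2}\ge ZY_0^2+\frac{Z^2Y_0^2}{1-Z}=\frac{Y_0^2}{r},
\end{equation}
which is (\ref{Iu}). The last step is Cantelli's inequality from probability theory.

\section{Dispersive bound}
\label{app:disp}

We call a stable pseudoscalar $a$ of $X$ \emph{isolated} if its scalar form factor
$\mathcal F(s)$ is analytic in the plane cut along $s\ge4m_a^2$ and is polynomially bounded
there. In particular, $S$ must not create a state below the two-particle threshold. The
Feynman-Hellmann theorem fixes
\begin{equation}
\mathcal F(0)=\langle a|S|a\rangle=-\frac{\partial m_a^2}{\partial h}.
\end{equation}
Keeping only the two-particle states in the spectral sum gives
\begin{equation}
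G_{SS}(0)\ge\frac1{32\pi^2}\int_{4m_a^2}^\infty\frac{ds}{s}
\sqrt{1-\frac{4m_a^2}{s}}\;|\mathcal F(s)|^2 .
\label{two}
\end{equation}

We minimize this integral by Okubo's method \cite{Okubo}, which was applied to the scalar form
factor of the pion in \cite{LRT}. The map $s=-16m_a^2\zeta/(1-\zeta)^2$ sends the unit disk to
the cut plane, with $\zeta=0$ at $s=0$. On the circle $\zeta=e^{i\beta}$ we have
$s=4m_a^2/\sin^2(\beta/2)$, and the measure in (\ref{two}) becomes
\begin{equation}
\frac{\cos^2(\beta/2)}{\sin(\beta/2)}\,d\beta=|\omega(\zeta)|^2d\beta,\qquad
\omega=\frac{1+\zeta}{\sqrt{2(1-\zeta)}},
\end{equation}
with $0<\beta<\pi$. The product $\omega\mathcal F$ is analytic in the disk and square integrable
on the circle. Its mean square on the circle is at least its squared value at the center, so
\begin{equation}
G_{SS}(0)\ge\frac1{64\pi^2}\int_0^{2\pi}\!d\beta\,|\omega\mathcal F|^2
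\ge\frac1{64\pi}\left(\frac{\partial m_a^2}{\partial h}\right)^2 .
\label{okubo}
\end{equation}
Multiplying by $h^2$ and using (\ref{eps}), we obtain (\ref{III}).

Now suppose that $a$ is isolated for all sources $0<h'\le h$, and that its mass is continuous in
$h'$ and vanishes as $h'\to0$. Since $G_{SS}(0)=\partial\langle S\rangle/\partial h'$, the
Cauchy-Schwarz inequality and (\ref{okubo}) give
\begin{align}
m_a^4&\le h\int_0^hdh'\left(\frac{\partial m_a^2}{\partial h'}\right)^2\nonumber\\
&\le64\pi h\left[\langle S\rangle_h-\langle S\rangle_{0^+}\right].
\end{align}
In the window (\ref{window}) both charges are nonzero, so $S$ averages to zero over a PQ orbit.
An infinitesimal source selects the vacuum that maximizes $\langle S\rangle$, and hence
$\langle S\rangle_{0^+}\ge0$. With $h\langle S\rangle_h=E_0$, this proves (\ref{IIIb}).

\end{document}
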